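\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\TMF}{\mathrm{TMF}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\title{On genera that are multiplicative in projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

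\begin{abstract}
We determine, for every $n\geq 3$ and in every characteristic, the complex genera that are multiplicative in $\CP^{n-1}$-bundles. In particular we find all solutions of the Hirzebruch functional equation, a classification previously known for $n\leq 6$. As an application, we describe topological modular forms of level $\Gamma_1(n)$ as a localization of complex bordism modulo $\CP^{n-1}$-bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article shows that a single projective space suffices to single out the elliptic genera. A genus that is multiplicative in $\CP^{n-1}$-bundles for one value of $n\geq 3$ is a $\chi_y$-genus, an elliptic genus whose level divides $n$, or a degeneration of the latter. The proof builds the elliptic curve directly from the genus. It loosely parallels the computation by Gepner and Meier \cite{GM} of the circle fixed points of elliptic cohomology, read in the opposite direction, and like that computation it is not tied to characteristic zero.

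\subsection{Motivation and main results}
A \emph{genus} is a ring homomorphism $\varphi\colon MU_*\to R$. We call it \emph{$n$-multiplicative} if
\[
\varphi(\PP(V))=\varphi(\CP^{n-1})\,\varphi(B)
\]
for every complex vector bundle $V$ of rank $n$ over a closed stably complex manifold $B$. If $R=\C$ and $\varphi$ has characteristic series $u/f(u)$, the condition is equivalent to the \emph{Hirzebruch functional equation}
\begin{equation}\label{eq:H}
\sum_{i=1}^n\prod_{j\neq i}\frac{1}{f(u_j-u_i)}=c,\qquad c\in\C .
\end{equation}
For $n=2$ this only says that the even part of $1/f$ is constant. From $n=3$ on it is very restrictive. Elliptic genera first appeared in Ochanine's determination of its odd solutions for $n=4$ \cite{Och}. Hirzebruch then introduced the elliptic genera of level $N$ and showed that they solve \eqref{eq:H} with $c=0$ whenever $N$ divides $n$ \cite{Hir,HBJ}. The $\chi_y$-genus solves it for all $n$.

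Whether there are further solutions has been studied one value of $n$ at a time. Buchstaber and Bunkova settled $n=3$ \cite{BB14} and investigated the varieties of solutions in general \cite{BB15}. Buchstaber and Netay treated $n=4$ \cite{BN}, and Bunkova completed the classification for $n\leq 6$ \cite{Bun}. For arbitrary $n$, Netay found the solutions that lie in the four-parameter family of Krichever genera \cite{Net}. To our knowledge the problem has remained open for every $n\geq7$.

By Quillen's theorem, a genus is the same as a formal group $G$ with a coordinate $x$. We state the answer in these terms.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field and $n\geq 3$. A genus $\varphi\colon MU_*\to k$ is $n$-multiplicative if and only if it has one of the following forms.
\begin{enumerate}
\item Its formal group law is $\dfrac{x+y-(a+b)xy}{1-abxy}$ for some $a,b\in k$.
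\item $G$ is the formal group of an elliptic curve with origin $e$, and $x^{-N}$ is a rational function with divisor $N(P)-N(e)$, where $P$ has order $N$.
\item $G$ is the formal multiplicative group, with tautological character $z$, and $x^{-1}=\lambda z^{j/N}/(z-1)$, where $\lambda\in k^\times$ and $0<j<N$ is prime to $N$.
\end{enumerate}
In (2) and (3), $N>1$ is a divisor of $n$ that is invertible in $k$.
\end{thm}

The genera in (1) are the homogeneous $\chi_y$-genera; we call them \emph{Todd genera}. In positive characteristic, the theorem shows that the height of $G$ is $1$, $2$ or $\infty$. Over $\C$ it reads as follows.

\begin{cor}
Let $n\geq3$. The solutions $f=u+\cdots\in\C[[u]]$ of \eqref{eq:H} are the following:
\begin{enumerate}
\item the functions $(e^{au}-e^{bu})/(ae^{au}-be^{bu})$ and their limits $u/(1+au)$;
\item Hirzebruch's elliptic functions of level $N$, for $N>1$ dividing $n$;
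\item the functions $e^{-j\lambda u/n}(e^{\lambda u}-1)/\lambda$ for $0<j<n$.
\end{enumerate}
\end{cor}

Restricting to odd $f$, we see that an $n$-multiplicative genus of oriented manifolds is a rescaled signature if $n$ is odd, and one of Ochanine's elliptic genera (possibly degenerate) if $n$ is even.

Because Theorem \ref{thm:main} holds in all characteristics, it has integral consequences. Let $I_n\subset MU_*$ be the ideal formed by the classes $[\PP(V)]$ with $V$ of rank $n$.

\begin{cor}\label{cor:radical}
Let $n\geq 3$. A homogeneous class in $MU_*$ has a power in $I_n$ if and only if its elliptic genus of level $N$ vanishes for every divisor $N>1$ of $n$.
\end{cor}

Kreck and Stolz obtained elliptic homology of level $2$ from spin bordism by dividing out $\mathbb{HP}^2$-bundles and localizing \cite{KS}. We prove a statement of this kind for every higher level. For a space $S$, let $I_n(S)\subset MU_*(S)$ consist of the classes of composites $\PP(V)\to B\to S$ with $V$ of rank $n$. In Section \ref{sec:tmf} we write down a class $\Delta_n\in MU_*$; for prime $n$ it is a class $\Delta\in MU_{24}$ that does not depend on $n$.

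\begin{thm}\label{thm:tmf}
For $n\geq3$ and every CW-complex $S$, there is a natural isomorphism
\[
\bigl(MU_*(S)/I_n(S)\bigr)[\Delta_n^{-1}]\;\cong\;\TMF_1(n)_*(S).
\]
\end{thm}

No integer is inverted by hand on the left. That $n$ becomes invertible there is part of the assertion.

Our method also applies to H\"ohn's twisted projective bundles \cite{Hoh}. For bundles $V,V'$ of ranks $p,q$, the \emph{twisted projective bundle of type $(p,q)$} is $\PP(V\oplus\overline{V'})$, with the complex structure $V\otimes\OO(1)\oplus V'\otimes\OO(-1)$ on its stable vertical tangent bundle. Totaro showed that those of type $(2,2)$ measure the change under a classical flop, and that rationally they generate the kernel of the Krichever--H\"ohn elliptic genus \cite{Kri,Hoh,Tot}.

\begin{thm}\label{thm:flips}
Let $p+q\geq3$. If a genus with values in a field vanishes on all twisted projective bundles of type $(p,q)$, then it vanishes on all those of type $(2,2)$.
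\end{thm}

\subsection{The construction of the curve}
Gepner and Meier identify the circle fixed points of an elliptic cohomology theory with the cohomology of the structure sheaf of its elliptic curve $E$. They show that the fixed points are free on two classes: the unit, which accounts for $H^0$, and the degree-shifting transfer, which accounts for $H^1$. On coefficient rings, this cohomology is computed by the complex
\[
A\oplus R[[x]]\longrightarrow R((x)),\qquad A=\Gamma(E\setminus e,\OO_E),
\]
whose three terms correspond to the geometric fixed points, the homotopy fixed points and the Tate construction. The kernel consists of the constants. The cokernel is generated by $1/x$ and is detected by the residue.

An arbitrary genus provides everything in this picture except $A$. We recover $A$ in three steps.
\begin{enumerate}
\item The translates of $1/x$ span a complement $W$ of $R[[x]]$ in $R((x))$. It plays the role of a line bundle of degree zero without cohomology. By Quillen's formula, $n$-multiplicativity is a statement about residues on the power $W^n$.
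\item This statement forces $W^2\cap R[[x]]$, the ``$H^0$'' of $W^2$, to be finite-dimensional. If that space is nonzero, it contains a character of $G$, and we can lower $n$ by two.
\item If it is zero, duality shows that $A=\{f: fW\subset W\}$ contains functions with poles of order $2$ and $3$. These satisfy a Weierstrass equation.
\end{enumerate}
The argument takes place entirely on coefficient rings, so no result on equivariant spectra is needed. Recovering a curve as the stabilizer of a space of Laurent series is the classical device of Krichever and Mumford; see \cite{Mum,SW}. Related integral formal group laws have been studied by Buchstaber and Ustinov \cite{BU}.

\subsection{Outline of the paper}
Section \ref{sec:res} translates multiplicativity into residues and checks that the genera in Theorem \ref{thm:main} are $n$-multiplicative. Section \ref{sec:descent} contains the descent on $n$ and proves Theorem \ref{thm:flips}. Section \ref{sec:todd} deals with the case $\varphi(\CP^{n-1})\neq0$. In Section \ref{sec:curve} we construct the curve and finish the classification. Section \ref{sec:tmf} passes from fields to arbitrary rings and proves the integral statements.

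\subsection*{Conventions}
Rings are commutative, and genera need not respect a grading. The letter $k$ always denotes an algebraically closed field. For submodules $M,M'$ of an algebra, $MM'$ is the span of all products and $M^i$ is the $i$-fold product, with $M^0$ the ground ring. A Laurent series is \emph{monic of order $m$} if it has the form $x^{-m}+(\text{higher powers of }x)$.

\section{Residues on a formal group}\label{sec:res}
In this section we set up the duality that underlies all later arguments. Fix a genus $\varphi\colon MU_*\to R$, with formal group law $F$. Put
\[
O=R[[x]],\qquad K=R((x)),\qquad G=\Spf O,\qquad \phi=1/x .
\]
We regard elements of $K$ as functions of a point $t$ of $G$ and write the group law additively. Let $\omega$ be the invariant differential that equals $dx$ at the origin, let $\partial$ be the dual derivation, and let $\res(f)$ be the residue of $f\omega$. Orthogonal complements refer to the pairing $\res(fg)$ on $K$. We have $O^\perp=O$ and $K^\perp=0$, and the pairing identifies $O$ with $\Hom_R(K/O,R)$.

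Since $F(x,y)$ is a unit of $K[[y]]$, every $f\in K$ has an expansion
\[
f(t+s)=\sum_{i\geq0}(D_if)(t)\,x(s)^i,
\]
with $D_0=1$ and $D_1=\partial$. The $D_i$ span a commutative algebra $\DD$ of operators, and we write $\DD_+$ for the span of those with $i>0$. We call a $\DD$-submodule of $K$ \emph{stable}. The submodule $O$ is stable, and so is a product of stable submodules. Finally, let $\iota f(t)=f(-t)$ and $f^*=-\iota f$. The ring automorphism $\iota$ preserves $O$, takes stable submodules to stable submodules, and changes the sign of $\res$.

Let $g\in O$ and $\psi_1,\dots,\psi_m\in\phi+O$. As $F(x,y)$ is a unit multiple of $x-\iota(y)$ and $\omega$ is invariant, expansion into partial fractions gives
\begin{equation}\label{eq:res}
\res_t\Bigl(g(t)\prod_{j=1}^m\psi_j(t+s_j)\Bigr)=\sum_{i=1}^m g(-s_i)\prod_{j\neq i}\psi_j(s_j-s_i).
\end{equation}

\begin{lemma}\label{lem:W}
For $\psi\in\phi+O$, let $W_\psi=\DD\psi$.
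\begin{enumerate}
\item The element $(-1)^iD_i\psi$ is monic of order $i+1$. In particular, $K=W_\psi\oplus O$. Every stable complement of $O$ is of the form $W_\psi$.
\item We have $\res(\DD_+K)=0$, and the orthogonal complement of a stable submodule is stable.
\item We have $W_\psi^\perp=W_{\psi^*}=\iota W_\psi$ and $(\DD_+\psi)^\perp=R\oplus W_{\psi^*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:res} with $m=1$, the residue $\res(g\,D_i\psi)$ is the coefficient of $x(s)^i$ in $g(-s)$. Taking $g=x^l$ with $l\geq i$ gives the first claim of (1). A stable complement of $O$ contains some $\psi\in\phi+O$, so it contains $W_\psi$ and equals it.

Taking $g=1$ shows that $\res$ vanishes on $\DD_+\psi$. The span $\DD_+$ is an ideal of $\DD$, and $\res$ vanishes on $O$, so $\res(\DD_+K)=0$. Thus $\res$ is invariant under translation, and $\res_t(f(t+s)f'(t))=\res_t(f(t)f'(t-s))$. This proves (2).

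By \eqref{eq:res} with $m=2$,
\[
\res_t\bigl(\psi(t+s_1)\psi^*(t+s_2)\bigr)=\psi^*(s_2-s_1)+\psi(s_1-s_2)=0 .
\]
Hence $W_{\psi^*}\subset W_\psi^\perp$. The case $m=1$ gives $W_\psi^\perp\cap O=0$ and $(\DD_+\psi)^\perp\cap O=R$. Now (3) follows from $K=W_{\psi^*}\oplus O$.
\end{proof}

\begin{notation}
We write $W=\DD\phi$, $W_+=\DD_+\phi$, $W^*=\DD\phi^*=\iota W$ and $W_+^*=\DD_+\phi^*=\iota W_+$. We also set
\[
A=\{f\in K: fW\subset W\}.
\]
\end{notation}

\begin{lemma}\label{lem:A}
The subring $A$ is stable and satisfies $\iota A=A$, $AW^*\subset W^*$ and $A\cap O=R$.
\end{lemma}
\begin{proof}
As $W$ and $W^*$ are orthogonal complements of each other, $A=(WW^*)^\perp$. This description gives the first three claims. If $g\in A\cap O$, then $(g-g(0))\phi$ lies in $W\cap O=0$.
\end{proof}

Quillen's formula \cite{Qui} says the following. If $V$ has Chern roots $x(s_1),\dots,x(s_n)$ in complex cobordism, then the pushforward of $1$ along $\PP(V)\to B$ is the symmetric power series
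\[
H_n=\res_t\prod_{j=1}^n\phi(t+s_j)=\sum_{i=1}^n\prod_{j\neq i}\phi(s_j-s_i).
\]
Over $\C$ this is the left-hand side of \eqref{eq:H}. For a twisted projective bundle, the fixed point formula gives the same residue up to sign, with a factor $\phi(s_j-t)$ for each root of $V'$.

\begin{lemma}\label{lem:translate}
The ideal $I_n$ is generated by the coefficients of the universal series $H_n$. Moreover, a genus
\begin{enumerate}
\item vanishes on $I_n$ if and only if $\res(W^n)=0$;
\item is $n$-multiplicative if and only if $\res(W^{n-1}W_+)=0$;
\item vanishes on twisted projective bundles of type $(p,q)$ if and only if $\res(W^pW^{*q})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficients of $H_n$ are $h_{i_1\dots i_n}=\res(D_{i_1}\phi\cdots D_{i_n}\phi)$, and $h_{0\dots0}=[\CP^{n-1}]$. By Quillen's formula, $[\PP(V)]-h_{0\dots0}[B]$ is an $MU_*$-linear combination of the other coefficients. If $B=\prod_j\CP^{m_j}$ and $V$ is the sum of the hyperplane bundles, then
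\[
[\PP(V)]=\sum_{i_j\leq m_j}h_{i_1\dots i_n}\prod_j[\CP^{m_j-i_j}].
\]
This system is unitriangular, which proves the first claim, (1) and (2). The proof of (3) is the same.
\end{proof}

We now verify that the genera listed in Theorem \ref{thm:main} are $n$-multiplicative.

\begin{example}\label{ex:degenerate}
For a Todd genus with $b-a$ invertible, $z=(\phi-a)/(\phi-b)$ identifies $G$ with the multiplicative group. We have $\phi=(bz-a)/(z-1)$ and $\omega=dz/((b-a)z)$. Taking residues at $z=0$ and $z=\infty$ gives
\[
H_n=a^{n-1}+a^{n-2}b+\dots+b^{n-1}.
\]
This identity then holds over $\Z[a,b]$, and so for all $a,b$. For a genus as in Theorem \ref{thm:main}(3), the form $\prod_i\phi(t+s_i)\,\omega$ is rational in $z$ and regular at $0$ and $\infty$. Thus $H_n=0$.
\end{example}

\begin{example}\label{ex:elliptic}
Let $N$ be a divisor of $n$ that is invertible in $R$. Let $E$ be an elliptic curve over $R$ with a nowhere vanishing invariant differential $\omega$, and let $P$ be an $N$-torsion section disjoint from $e$. Write $\Gamma=\Gamma(E\setminus e,\OO_E)$, and let $\pp\subset\Gamma$ be the ideal of $P$. There is a unique coordinate $x$ on $\widehat E$ such that $dx=\omega$ at $e$ and $g=x^{-N}$ is a function on $E$ with divisor $N(P)-N(e)$. The resulting genus is the \emph{elliptic genus of level $N$}.

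The series $\phi(t+s)/\phi(t)$ is the $N$-th root of $g(t+s)/g(t)$ with constant term $1$. Its coefficients are therefore regular functions away from $e$ and $P$. Near $P$, the function $g$ is a unit times the $N$-th power of a local equation of $P$, so these coefficients have at most simple poles along $P$. Thus $W\subset\phi\,\pp^{-1}$ and $W^n\subset\Gamma$. The residue theorem gives $\res(W^n)=0$.

Comparing $N$-th powers shows that $\phi\phi^*$ is a function on $E$ with divisor $(P)+(-P)-2(e)$. Hence we also have $WW^*\subset\Gamma$.
\end{example}

\section{Descent on the rank}\label{sec:descent}
Throughout this section and the next, $R=k$. Our goal is to derive the \emph{flop relation}
\begin{equation}\label{eq:flop}
\res(W^2W^{*2})=0,\qquad\text{or equivalently}\qquad WW^*\subset A .
\end{equation}
Everything depends on the stable subspace $W^2\cap O$.

\begin{lemma}\label{lem:nosections}
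If $W^2\cap O=0$, then \eqref{eq:flop} holds.
\end{lemma}
\begin{proof}
The map $g\mapsto(D\mapsto Dg(0))$ is an isomorphism $O\cong\Hom_k(\DD,k)$ of $\DD$-modules, so $O$ is injective. The projection $O\oplus W^2\to O$ therefore extends to a $\DD$-linear map $K\to O$. Its kernel is a stable complement $W_\psi$ of $O$ that contains $W^2$. Applying $\iota$ gives $W^{*2}\subset W_{\psi^*}=W_\psi^\perp$.
\end{proof}

A \emph{character} is an element $\chi\in O$ with $\chi(0)=1$ and $\chi(t+s)=\chi(t)\chi(s)$. Multiplication by a character takes stable subspaces to stable subspaces, and $\iota\chi=\chi^{-1}$. A character of finite order is algebraic over $k$ and hence trivial.

\begin{lemma}\label{lem:character}
Let $M\subset K$ be a subspace containing elements with poles of every sufficiently large order. Then every nonzero stable subspace of $M^\perp\cap O$ contains a character.
\end{lemma}
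\begin{proof}
The image of $M$ in $K/O$ has finite codimension, so $M^\perp\cap O$ is finite-dimensional. On a nonzero stable subspace, the commuting operators $D_i$ have a common eigenvector $f$. This means that $f(t+s)=f(t)\chi(s)$ for some $\chi\in O$. Setting $t=0$ gives $f=f(0)\chi$, and it follows that $\chi$ is a character.
\end{proof}

By Lemma \ref{lem:translate}, the next result proves Theorem \ref{thm:flips}, since we may pass to the algebraic closure. Allowing a character in the hypothesis is what makes the descent possible.

\begin{prop}\label{prop:flop}
Suppose that $\res(\chi W^pW^{*q})=0$ for a character $\chi$ and some $p,q\geq 0$ with $p+q\geq3$. Then \eqref{eq:flop} holds.
\end{prop}
\begin{proof}
Choose such a relation with $p+q\geq3$ minimal. After applying $\iota$, we may assume $p\geq q$, so that $p\geq2$. By Lemma \ref{lem:nosections} we may also assume $W^2\cap O\neq0$. This subspace is orthogonal to $\chi W^{p-2}W^{*q}$. By Lemma \ref{lem:character} it contains a character $\chi_1$, and so
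\begin{equation}\label{eq:lowered}
\res(\chi\chi_1W^{p-2}W^{*q})=0 .
\end{equation}
Minimality forces $p+q\leq4$. A function with a simple pole has nonzero residue, so $p+q=4$.

We claim that $W^*=\chi_2W$ for some character $\chi_2$. Both sides are complements of $O$, so either inclusion suffices. For $(p,q)=(4,0)$ or $(2,2)$, such an inclusion is the content of \eqref{eq:lowered}.

For $(p,q)=(3,1)$, the hypothesis says that $\chi W^2\subset A$. Thus $\chi W^2$ is an ideal of $A$. It contains $\chi\chi_1\in A\cap O=k$, so $\chi W^2=A$. Suppose that $A$ contained an element with a simple pole. Comparing pole orders would give $W=A\phi$, and $\chi\phi^2$ would be a unit of $A$. Its inverse would lie in $A\cap xO=0$, which is absurd. Hence $A\to K/O$ is not surjective, and $A^\perp\cap O\neq0$. By Lemma \ref{lem:character} there is a character $\chi'$ with $\res(\chi'\chi W^2)=0$, that is, $\chi'\chi W\subset W^*$. This proves the claim.

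Using the claim, we rewrite the hypothesis as $\res(\chi_3W^2W^{*2})=0$ for a character $\chi_3$. So $\chi_3WW^*\subset A$, and $WW^*\cap O\subset k\chi_3^{-1}$. The space $WW^*\cap O$ contains $\chi_1\chi_2$ and is preserved by $\iota$. Therefore $\chi_3=\chi_3^{-1}$, and $\chi_3=1$.
\end{proof}

\section{The case of a nonzero constant}\label{sec:todd}
Here we show that an $n$-multiplicative genus that does not vanish on $\CP^{n-1}$ is a Todd genus. We recognize Todd genera by the following criterion.

\begin{lemma}\label{lem:todd}
Suppose that $W$ and $W^*$ are contained in a subalgebra $C\subset K$ for which $C\cap O$ is finite-dimensional. Then $\varphi$ is a Todd genus.
\end{lemma}
\begin{proof}
The algebra $C\cap O$ is a finite-dimensional domain, so it equals $k$. In particular, $\sigma=\phi-\phi^*$ is constant. The series
\[
\phi(s)\phi(t)+\phi(-s)\phi(t+s)-\phi(t)\phi(t+s)
\]
is a power series in $x(s)$ with coefficients in $C$. By \eqref{eq:res} these coefficients are orthogonal to $O$, so they lie in $C\cap O=k$. Call the series $\tau(y)$, where $y=x(s)$. Substituting $\phi(-s)=\sigma-\phi(s)$ and clearing denominators gives
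\[
F(x,y)\,\bigl(1-\tau(y)xy\bigr)=x+y-\sigma xy .
\]
Since $F$ is symmetric, $\tau$ is constant. Now choose $a,b$ with sum $\sigma$ and product $\tau$.
\end{proof}

\begin{prop}\label{prop:nonzero}
If $\varphi$ is $n$-multiplicative for some $n\geq3$ and $\varphi(\CP^{n-1})\neq0$, then $\varphi$ is a Todd genus.
\end{prop}
\begin{proof}
Write $\widetilde W=k+W$ and $\widetilde W^*=k+W^*=W_+^\perp$. By Lemma \ref{lem:translate}, the space $W^{n-1}$ is contained in $\widetilde W^*$ but not in $W^*$. Therefore $\widetilde W^*=W^*+W^{n-1}$ is an $A$-module, and it contains $1$. Together with the image of this statement under $\iota$, we obtain
\begin{equation}\label{eq:AinW}
A\subset\widetilde W\cap\widetilde W^* .
\end{equation}

Assume first that \eqref{eq:flop} holds. Then $k+WW^*\subset A\subset\widetilde W$. Residues vanish on $k+WW^*$, so this space lies in $k+W_+$. It contains elements of all pole orders $\geq2$, and hence
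\[
k+WW^*=k+W_+=k+W_+^*,
\]
where the second equality follows by applying $\iota$. In particular $W_+\subset A$, so $WW_+\subset W$ and $\DD_+(\phi^2)\subset W$. Write $\phi^2=w+g$ with $w\in W$ and $g\in O$. Then $\DD_+g\subset W\cap O=0$, so $g$ is constant. We conclude that $W^2\subset\widetilde W$, and likewise $W^{*2}\subset\widetilde W^*$. Thus $k+W+W^*=\widetilde W+k\phi^*$ is an algebra, and Lemma \ref{lem:todd} applies.

Now assume that \eqref{eq:flop} fails. Let $m\geq3$ be minimal such that $\res(\chi W^{m-1}W_+)=0$ for some character $\chi$. A relation of this form says that $\res_t\bigl(\chi(t)\prod_{j=1}^m\phi(t+s_j)\bigr)$ is constant. Translating all $s_j$ by $s$ multiplies this expression by $\chi(-s)$, so a nonzero constant forces $\chi=1$. By Proposition \ref{prop:flop} the constant is nonzero, and so $\chi=1$. By Lemmas \ref{lem:nosections} and \ref{lem:character}, the space $W^2$ contains a character $\chi_1$. Then $\res(\chi_1W^{m-3}W_+)=0$, and minimality gives $m\leq4$.

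\emph{The case $m=3$.} We have $W^2\subset\widetilde W^*$ and $WW_+\subset W^*$, as well as the images of these inclusions under $\iota$. The first inclusion and its image show that
\[
C=\widetilde W\,\widetilde W^*=k+W+W^*+WW^*
\]
is an algebra. The second and its image give $W_+W_+^*W\subset W_+^*W^*\subset W$. So $A$ contains $W_+W_+^*$, and hence elements of all pole orders $\geq4$. By \eqref{eq:AinW} there are finite-dimensional spaces $V,V'$ with $\widetilde W=A+V$ and $\widetilde W^*=A+V'$. Then $C\subset A+V+V'+VV'$, and Lemma \ref{lem:todd} applies.

\emph{The case $m=4$.} We have $\chi_1W\subset W^3\subset\widetilde W^*$, so $\chi_1\phi=\phi^*+\lambda$ for some $\lambda\in k$. We claim that
\begin{equation}\label{eq:four}
\widetilde W=\widetilde W^*\qquad\text{and}\qquad W_+^2\subset\widetilde W .
\end{equation}
Suppose that $\lambda\neq0$. Since $\lambda=\res(\chi_1\phi^2)$ is the constant in the relation $\res(\chi_1WW_+)=0$, we get $\chi_1=1$. Hence $\widetilde W=\widetilde W^*$ and $W_+=W_+^*$. The space $W_+^3$ is orthogonal to $\phi$ and, by applying $\iota$, to $\phi^*$. It is therefore orthogonal to $\lambda$, which means that $W_+^2\subset W_+^\perp=\widetilde W$.

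Suppose that $\lambda=0$. Then $W^*=\chi_1W\subset W^3$. As $W^3\not\subset W^*$, we get $W^3=\widetilde W^*$. So $W^3\cap O=k$, and the same holds for $\iota W^3=\chi_1^3W^3$. Thus $\chi_1^3=1$, which gives $\chi_1=1$ and $W=W^*$. Now $\res(W^3W_+)=0$ says that $WW_+\subset A$, and \eqref{eq:four} follows from \eqref{eq:AinW}.

By \eqref{eq:four} we have $W^3\subset\widetilde W$, so $C=\widetilde W^2$ is an algebra containing $W$ and $W^*$. Moreover, $\widetilde W=W_+^2+V$ for a finite-dimensional space $V$, and $W_+^2\widetilde W\subset\widetilde W$. Hence $C\subset\widetilde W+V^2$, and Lemma \ref{lem:todd} applies once more.
\end{proof}

\section{The Weierstrass curve of a genus}\label{sec:curve}
We now extract a cubic curve from the flop relation and complete the proof of Theorem \ref{thm:main}. The construction works over an arbitrary ring $R$, and we will need this generality in the next section.

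\begin{construction}\label{con:cubic}
The elements
\[
X=\phi\phi^*\qquad\text{and}\qquad Y=-\phi^*\,\partial\phi
\]
of $WW^*$ are monic of orders $2$ and $3$. So there are unique $a_1,\dots,a_4\in R$ such that the equation
\begin{equation}\label{eq:cubic}
Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X
\end{equation}
holds modulo $x^{-1}O$. The universal case defines classes $a_i\in MU_{2i}$, and we let $\Delta\in MU_{24}$ be the discriminant of \eqref{eq:cubic}. For any genus, we write $E$ for the projective cubic \eqref{eq:cubic} over $R$, we write $e$ for its point at infinity, and we set $P=(0,-a_3)$. Note that $\Delta$ lies in the ideal $(a_3,a_4)$.
\end{construction}

\begin{prop}\label{prop:curve}
Suppose that \eqref{eq:flop} holds over $R$.
\begin{enumerate}
\item The equation \eqref{eq:cubic} holds in $K$, and $A_0=R+WW^*$ is the coordinate ring of $E\setminus e$. Moreover, $W=\phi J$, where $J=A_0+A_0h$ and $h=Y/X$.
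\item If $(a_3,a_4)=R$, then $J$ is the inverse of the ideal $\pp\subset A_0$ of $P$. If in addition $\res(W^n)=0$, then $\phi^n$ is a function on $E$ with divisor $n(P)-n(e)$.
\item If $\Delta$ is invertible in $R$, then the inclusion $A_0\subset K$ induces an isomorphism of formal groups $G\cong\widehat E$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{eq:flop}, $WW^*$ is an ideal of $A$, so $A_0$ is a stable subring. Residues vanish on it, and therefore $A_0\cap x^{-1}O=A_0\cap O=R$. It follows that the elements $X^i$ and $X^iY$ form a basis of $A_0$. So $A_0$ is defined by a single Weierstrass equation, which agrees with \eqref{eq:cubic} except possibly for a constant term.

To see that this term is zero, consider $Y'=-\phi\,\partial\phi^*$ and $Z=\partial\phi\,\partial\phi^*$. These elements of $A_0$ are monic of orders $3$ and $4$. After we expand them in our basis, the identity $YY'=XZ$ becomes a Weierstrass equation without constant term.

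The elements $X^i\phi$ and $X^ih\phi=-X^i\partial\phi$ lie in $W$ and are monic of all positive orders. Thus they span $W$.

(2) We have $\pp=(X,\,Y+a_1X+a_3)$, and \eqref{eq:cubic} gives
\[
J\pp=(X,\;Y+a_1X+a_3,\;Y,\;X^2+a_2X+a_4)=(X,Y,a_3,a_4)=A_0 .
\]
If $\res(W^n)=0$, then $W^{n-1}\subset W^*$, and so $\phi^nJ^n=W^n\subset A_0$. Hence $\phi^n\in\pp^n$. This makes $\phi^n$ a section of $\OO_E(n(e)-n(P))$ that does not vanish along $e$. This line bundle has degree zero on the fibres, which are integral curves, so the section vanishes nowhere.

(3) The parameter $X/Y=x+\cdots$ identifies $G$ with $\widehat E$ as a pointed formal scheme. Let $s$ be the tautological point over $R'=R[y]/(y^l)$. Translation by $s$ in $G$ and translation by $s$ in $\widehat E$ are continuous automorphisms of $K\otimes R'$. Both preserve $O\otimes R'$ and $A_0\otimes R'$. Composing one with the inverse of the other gives an automorphism that also fixes the origin, and hence an automorphism of the elliptic curve $E_{R'}$. It is the identity modulo $y$, so it is the identity by rigidity \cite[Section 2.4]{KM}. As $l$ is arbitrary, the two group laws agree.
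\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed genera are $n$-multiplicative by Examples \ref{ex:degenerate} and \ref{ex:elliptic}. For the converse, Proposition \ref{prop:nonzero} allows us to assume $\res(W^n)=0$. Then \eqref{eq:flop} holds by Proposition \ref{prop:flop}, and Proposition \ref{prop:curve} applies. We will use repeatedly that two monic Laurent series over $k$ with equal $n$-th powers are equal.

Suppose that $\Delta\neq0$. Then $G=\widehat E$, and $\phi^n$ has divisor $n(P)-n(e)$. So the order $N>1$ of $P$ divides $n$, and $\phi^N$ is a rational function with divisor $N(P)-N(e)$. If the characteristic $p$ divided $N$, this function would have zero differential and would be a $p$-th power in $k(E)$. That would give $(N/p)P=e$. Hence $N$ is invertible, and we are in case (2).

Suppose that $\Delta=0$ and $(a_3,a_4)\neq(0,0)$. The normalization of $A_0$ is a polynomial ring $k[v]$ with $v\in\phi+O$, and it is preserved by $\iota$. The point $P$ is smooth, and we may assume $v(P)=0$. Then $\phi^n=v^n$, so $\phi=v$ and $W=v\,\pp^{-1}\subset k[v]$. By Lemma \ref{lem:todd} we are in case (1).

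Suppose finally that $a_3=a_4=0$. Then $h^2+a_1h=X+a_2$, so $J=k[h]$ and therefore $A=k[h]$. In particular, $k[h]$ is stable and preserved by $\iota$. Since $h\in\phi+O$, we can apply Lemma \ref{lem:todd} to the coordinate $1/h$. We obtain $a,b\in k$ with
\begin{equation}\label{eq:h}
h(t+s)=\frac{h(t)h(s)-ab}{h(t)+h(s)-a-b},\qquad\text{and hence}\qquad \omega=\frac{-dh}{(h-a)(h-b)} .
\end{equation}
Residues vanish on $Xk[h]\subset WW^*$. Thus $(h-a)(h-b)$ divides the monic quadratic polynomial $X$, and the two are equal. Both $\phi^n$ and $\phi^{*n}$ lie in $k[h]$, and their product is $X^n$. Consequently
\[
\phi^n=(h-a)^l(h-b)^{n-l}\qquad\text{for some }0\leq l\leq n .
\]
If $a=b$ or $l\in\{0,n\}$, then $\phi\in k[h]$, and Lemma \ref{lem:todd} puts us in case (1). Otherwise, \eqref{eq:h} shows that $z=(h-a)/(h-b)$ identifies $G$ with the multiplicative group, and $h-b=(b-a)/(z-1)$. Write $l/n=j/N$ in lowest terms. Then $(\phi/(h-b))^N=z^j$. Differentiating shows that $N\neq0$ in $k$, and we are in case (3).
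\end{proof}

\begin{remark}\label{rem:fibres}
The proof shows slightly more. If $\varphi\colon MU_*\to k$ vanishes on $I_n$ and $\varphi(\Delta)\neq0$, then \eqref{eq:flop} holds, and the order of $P$ is a divisor of $n$ that is invertible in $k$.
\end{remark}

\section{Topological modular forms with level structure}\label{sec:tmf}
It remains to prove the two integral statements. For $n\geq 2$, the ring $\pi_*\TMF_1(n)$ is the ring of weakly holomorphic modular forms for $\Gamma_1(n)$ over $\Z[1/n]$; see for example \cite{Mei}. It represents isomorphism classes of triples $(E,\omega,P)$ over $\Z[1/n]$-algebras, where $E$ is an elliptic curve, $\omega$ is a nowhere vanishing invariant differential, and $P$ is a section of exact order $n$. Example \ref{ex:elliptic} provides a coordinate on its formal group, and hence a complex orientation with genus
\[
\varphi_n\colon MU_*\longrightarrow\pi_*\TMF_1(n).
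\]
By Landweber exactness,
\begin{equation}\label{eq:landweber}
\TMF_1(n)_*(S)\cong MU_*(S)\otimes_{MU_*}\pi_*\TMF_1(n).
\end{equation}

Let $d_N\in MU_*$ be the value at $P$ of the $N$-th division polynomial of the cubic \eqref{eq:cubic}. Over a field in which $\Delta\neq0$, it vanishes precisely if $NP=e$. We define
\[
\Delta_n=\Delta\cdot\prod_{N\mid n,\ 1<N<n}d_N .
\]

\begin{prop}\label{prop:ring}
For $n\geq3$, the genus $\varphi_n$ induces an isomorphism
\[
(MU_*/I_n)[\Delta_n^{-1}]\cong\pi_*\TMF_1(n).
\]
\end{prop}
\begin{proof}
We show that Example \ref{ex:elliptic} and Construction \ref{con:cubic} are mutually inverse bijections between the triples $(E,\omega,P)$ over a ring $R$ and the genera $MU_*\to R$ that kill $I_n$ and invert $\Delta_n$.

Start with a triple. By Example \ref{ex:elliptic}, its genus kills $I_n$, and $X,Y$ are Weierstrass coordinates on $E$. So Construction \ref{con:cubic} recovers $E$, and $\Delta$ is invertible. The zero divisor of $X$ is $(P)+(-P)$. The function $Y=-X\,\partial g/(ng)$ vanishes along $-P$, which is disjoint from $P$ because $n\geq3$. Thus $-P=(0,0)$, so $P$ is recovered as well, and $\Delta_n$ is invertible. The differential is determined by $dx$ at the origin.

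Conversely, let $\varphi\colon MU_*\to R$ kill $I_n$ and invert $\Delta_n$. By Remark \ref{rem:fibres} and the definition of $\Delta_n$, at every geometric point $R\to k$ the point $P$ has order $n$, and $n\neq0$ in $k$. In particular, $n$ is invertible in $R$.

We claim that $W^m+O=K$ for $0<m<n$. The cokernel of $W^m\to K/O$ is a finitely generated $R$-module, since $W^m$ contains monic elements of all orders $\geq m$. Its formation commutes with base change. By Nakayama's lemma it suffices to check the claim at geometric points. There $W^m=\phi^m\pp^{-m}$ by Proposition \ref{prop:curve}, so the cokernel is
\[
K/(\pp^{-m}+x^mO)=H^1\bigl(E,\OO_E(m(P)-m(e))\bigr).
\]
This group vanishes, because the line bundle is nontrivial of degree zero.

Now $W^2\cap O$ is orthogonal to $W^{n-2}+O=K$, so it is zero. Since also $W^2+O=K$, Lemma \ref{lem:W} gives $W^2=W_\psi$ for some $\psi$, and then $W^{*2}=W_\psi^\perp$. So \eqref{eq:flop} holds over $R$. By Proposition \ref{prop:curve}, we have $G=\widehat E$, and $x^{-n}$ has divisor $n(P)-n(e)$. Hence $(E,\omega,P)$ is a triple of the required kind, and $\varphi$ is its genus.
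\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tmf}]
Quillen's formula and Lemma \ref{lem:translate} give $I_n(S)\subset I_n\cdot MU_*(S)$. The reverse inclusion holds because the product of a projective bundle with a manifold is again a projective bundle. Therefore
\[
\bigl(MU_*(S)/I_n(S)\bigr)[\Delta_n^{-1}]=MU_*(S)\otimes_{MU_*}(MU_*/I_n)[\Delta_n^{-1}],
\]
and we conclude by Proposition \ref{prop:ring} and \eqref{eq:landweber}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radical}]
For $N>1$ dividing $n$, the genus $\varphi_N$ kills $I_n$ and takes values in a reduced ring. This proves one implication.

For the other, let $\alpha$ be a homogeneous class killed by all these $\varphi_N$. It suffices to show that every genus $\varphi\colon MU_*/I_n\to k$ kills $\alpha$. We go through the list in Theorem \ref{thm:main}. In case (2), $\varphi$ factors through $\varphi_N$. In case (1), Example \ref{ex:degenerate} shows that $(a,b)$ is a zero of the $N$-th homogeneous cyclotomic polynomial for some $N>1$ dividing $n$. So $\varphi$ factors through the Todd genus over $\Z[\zeta_N][a]$ with $b=\zeta_Na$. In case (3), $\varphi$ factors through the genus over $\Z[1/N][\lambda]$ given by the same formula.

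Up to the scaling variables $a$ and $\lambda$, these last two genera are $\chi_y$ at $y=-\zeta_N$ and the holomorphic Euler characteristic of a fractional power of the canonical bundle. They are the values of $\varphi_N$ at the cusps \cite{Hir}, \cite[Appendix III]{HBJ}. Since their target rings are torsion-free, both kill $\alpha$.
\end{proof}

\begin{remark}
Passing to a power in Corollary \ref{cor:radical} is necessary for $n\geq7$. The ideal $I_n$ is zero below complex dimension $n-1$. On the other hand, there are twisted projective bundles of type $(2,2)$ and complex dimension $5$ that do not bound \cite{Tot}, and every $\varphi_N$ vanishes on them.
\end{remark}

\end{document}
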